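\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\pei}{pei}
\DeclareMathOperator{\pet}{pet}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\spn}{span}

\title[The finiteness length of piecewise isometry groups]{The finiteness length of groups of piecewise isometric permutations of Euclidean tessellations}
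\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bieri and Sach showed that the group $\pei(\Z^n)$ of piecewise isometric permutations of $\Z^n$ is of type $F_{2^n-1}$, and left its exact finiteness length open. We prove:

a) $\pei(\Z^n)$ has finiteness length $n2^n-1$, and for an orthohedral set $S$ of rank $n\ge1$ and height $h$ the group $\pei(S)$ has finiteness length $nh-1$;

b) for $n\geq2$, factoring out the finitary permutations does not change these values;

c) a closed formula for the piecewise translation group of every orthohedral set;

d) a formula, in terms of translation characters, for every tessellation of Euclidean space by a periodic hyperplane arrangement, with explicit values for all affine Weyl groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The groups}\label{groups}
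Let $E$ be a Euclidean vector space of dimension $N\ge1$ and $\Gamma$ a discrete cocompact group of isometries of $E$, with translation lattice $\Lambda$ and point group $\Gamma_0=\Gamma/\Lambda$. We fix a locally finite $\Gamma$-invariant family $\cH$ of affine hyperplanes which cuts $E$ into bounded tiles. We also fix a non-empty union $\Omega\subset E$ of finitely many $\Gamma$-orbits which avoids these hyperplanes. A \emph{half-space} will always be an open half-space bounded by a member of $\cH$.

The \emph{polyhedral} subsets of $\Omega$ are the members of the Boolean algebra generated by the intersections of $\Omega$ with half-spaces. Finite formal disjoint unions of such sets are also called polyhedral. An \emph{embedding} $f:Z\to Y$ of polyhedral sets is an injection for which $Z$ can be cut into finitely many polyhedral pieces, on each of which $f$ is the restriction of an element of $\Gamma$. The bijective embeddings $S\to S$ form a group $G(S)$. Maps are written on the left. Two cases have been studied before.

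a) Let $\Omega=\Z^N$ and let $\cH$ consist of the hyperplanes $x_i\in\frac12+\Z$. The polyhedral subsets are the \emph{orthohedral sets} of Bieri and Sach \cite{BS}: the finite disjoint unions of \emph{orthants}, that is, of isometric copies of the sets $\N^k$. The \emph{rank} of $S$ is the largest $k$ that occurs, and its \emph{height} is the number of orthants of that rank. The group $G(S)$ is denoted $\pei(S)$ if $\Gamma=\Isom(\Z^N)$, and $\pet(S)$ if $\Gamma=\Z^N$. For a stack of $h$ parallel rays, $\pet(S)$ is Houghton's group $H_h$ \cite{Ho}.

b) Let $\Delta$ be the tessellation defined by $\cH$, and let $\Omega$ consist of free orbits and meet every tile. An element of $G(\Omega)$ then determines an element of $\Gamma$ on each open tile. So $G(\Omega)$ is the piecewise isometry group $PI(\Delta,\Gamma)$ of Bieri, Feingold and Studenmund \cite{BFS}, written $PI(\Delta)$ when $\Gamma=\Isom(\Delta)$.

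\subsection{The finiteness length}
A group $G$ is of type $F_m$ if it has a classifying space with finite $m$-skeleton, and $\fl(G)$ is the supremum of these $m$. Type $F_m$ implies the homological property $FP_m$, and both properties are unchanged on passing to a subgroup of finite index. Each time we prove that $\fl(G)=m$, we prove that $G$ is of type $F_m$ and not even of type $FP_{m+1}$.

Brown \cite{Br} proved that $\fl(H_h)=h-1$. Extending Sach's thesis \cite{Sa}, Bieri and Sach proved that $\fl(\pei(S))\ge h-1$ for $S$ of height $h$, and that $\fl(\pet(S))=h-1$ for a stack of $h$ parallel orthants \cite[Theorems A and B]{BS}. For a stack $S$ of $c$ copies of the rank-$n$ skeleton of a rank-$r$ orthant they obtained
\begin{equation}\label{skeleton}
c-1\ \le\ \fl(\pet(S))\ \le\ c(r-n+1)-1
\end{equation}
\cite[Theorem 7.5]{BS}. They pose the computation of $\fl(\pei(\Z^n))$ as an open problem. They also ask whether the quotient of $\pei(S)$ by the group $\sym(S)$ of finitary permutations has better finiteness properties than $\pei(S)$, and report Kilcoyne's result that this quotient is finitely presented for a stack of at least two quadrants \cite[Sections 1.3 and 1.4]{BS}. The groups $PI(\Delta)$ are shown to be elementary amenable in \cite{BFS}, where finite generation and higher finiteness properties are announced as the subject of future work.

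\subsection{The results}
As in \cite{BS}, let $G_k(S)$ be the normal subgroup of those elements of $G(S)$ which are the identity outside a polyhedral set of rank at most $k$. Thus $G_0(S)=\sym(S)$ in the orthohedral case.

\begin{mainthm}\label{A}
If $S$ is orthohedral of rank $n\ge1$ and height $h$, then
\[\fl(\pei(S))=nh-1;\qquad\text{in particular,}\qquad \fl(\pei(\Z^n))=n2^n-1.\]
For $0\le k\le n-2$ the quotient $\pei(S)/G_k(S)$ also has finiteness length $nh-1$.
\end{mainthm}

For example, $\pei(\Z^2)$ is of type $F_7$ and not $FP_8$, and $\pei(\N^n)$ is finitely presented exactly when $n\ge3$.

For the pet-groups, consider the orthants based at $0$ which have a translate in $S$, ordered by inclusion. Call such an orthant $\tau$ a \emph{ridge} if it is maximal among the non-maximal ones. In a decomposition of $S$ into orthants, let $m(\tau)$ be the number of orthants whose translate based at $0$ properly contains $\tau$.

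\begin{mainthm}\label{B}
For every infinite orthohedral set $S$,
\[\fl(\pet(S))=\min\{m(\tau)\mid \tau\text{ a ridge}\}-1.\]
In particular, the upper bound in \eqref{skeleton} is the true value, and $\fl(\pet(\Z^n))=1$ for all $n\ge1$.
\end{mainthm}

Both theorems come from one general statement. A polyhedral set $S$ has finitely many \emph{leading germs} at infinity, each with an associated polyhedral cone. A subgroup $G^0(S)$ of finite index in $G(S)$ acts near each of them by a translation. Let $D$ be the set of pairs consisting of a leading germ and a facet of its cone. The displacement across that facet is a homomorphism $\chi_d:G^0(S)\to\Z$, $d\in D$. Let $K(S)$ be the common kernel of the $\chi_d$. The precise definitions are in Sections \ref{secgerms} and \ref{secchar}.

\begin{mainthm}\label{C}
Let $S$ be an infinite polyhedral set and $K(S)\le H\le G^0(S)$. Let $\mu(H)$ be the least cardinality of a non-empty set $V\subseteq D$ for which there are real numbers $v_d>0$ with $\sum_{d\in V}v_d\chi_d=0$ on $H$. Then $\mu(H)$ is finite, and $H$ is of type $F_{\mu(H)-1}$ but not of type $FP_{\mu(H)}$. In particular,
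\[\fl(G(S))=\mu(G^0(S))-1.\]
\end{mainthm}

\begin{mainthm}\label{D}
\begin{enumerate}[i)]
\item The group $G(\Omega)$ is always finitely generated, and $\fl(G(\Omega))\le2|\Gamma_0|-1$.
\item Suppose that the linear hyperplanes parallel to members of $\cH$ are the mirrors of a reflection group $W\le\Gamma_0$. Let $A\le\Gamma_0$ be the stabilizer of a chamber of $W$, and $s$ the size of the smallest $A$-orbit on the walls of that chamber. Then $\fl(G(\Omega))=s|W|-1$.
\end{enumerate}
\end{mainthm}

For the alcove tessellation $\Delta$ of an irreducible reduced root system, $A$ is the automorphism group of the Dynkin diagram. Hence $\fl(PI(\Delta))=|W|-1$, except in type $A_n$ with $n$ even, where the value is $2|W|-1$. The triangular and the kagome tessellations of the plane both give $11$.

\subsection{The method and its sources}
We follow Brown \cite{Br} in letting the group act on a complex of injections. For Houghton's groups our complex is the cube complex studied by Lee \cite{Le}. Germs, and the induction on rank which controls the stabilizers, are due to Bieri and Sach \cite{BS}; germs for general arrangements appear in \cite{BFS}.

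The complex of \cite{BS} shifts each orthant only along its diagonal. Here every facet is moved independently, which accounts for the factor $n$ in Theorem \ref{A}. Moving several facets of one cone uncovers corners as well, so the links are no longer simplicial complexes, and Proposition \ref{links} takes the place of the coloured graph lemma \cite[Lemma 5.8]{BS}. We then use Morse theory in the spirit of \cite{BB}, with a distance function as height, as is done for buildings in \cite{BKW}.

The condition in Theorem \ref{C} has the form of the tameness condition of Bieri and Groves \cite{BG}, and Bux \cite{Bu} proved a theorem of this form for soluble arithmetic groups acting on products of trees. For subgroups of Houghton's groups, Theorem \ref{C} follows from Zaremsky's computation of their $\Sigma$-invariants \cite{Za1,Za2}.

\subsection{Outlook}
We evaluate $\mu(G^0(S))$ in closed form for all orthohedral sets and for the tessellations in Theorem \ref{D}\,ii). For other arrangements, Theorem \ref{C} reduces the finiteness length to the image of $G^0(S)$ in $\Z^D$, which we do not describe in general. Hyperbolic tessellations, and families of hyperplanes that are not locally finite, are not treated here.

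\section{Polyhedral sets and their germs}\label{secgerms}

\subsection{Germs and sectors}
The family $\cH$ consists of finitely many $\Lambda$-orbits, so only finitely many linear hyperplanes are parallel to its members. By local finiteness each of these is spanned by vectors of $\Lambda$, and since the tiles are bounded their intersection is $0$. They partition $E$ into finitely many relatively open rational cones, the \emph{faces}. The closure $\bar\sigma$ of a face $\sigma$ is a pointed cone and a union of faces. Those of dimension $\dim\sigma-1$ are the \emph{facets} of $\sigma$. We put $\Lambda_\sigma=\Lambda\cap\spn\sigma$.

A \emph{$\sigma$-column} is a component of the complement of the union of all hyperplanes in $\cH$ that are invariant under $\spn\sigma$. It is a finite intersection of half-spaces, invariant under $\spn\sigma$ and bounded modulo $\spn\sigma$.

\begin{definition}
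A \emph{germ} is a pair $\gamma=(\sigma,B)$, where $\sigma$ is a face and $B$ is a $\sigma$-column meeting $\Omega$. Its \emph{rank} is $\dim\sigma$. It \emph{lies in} a polyhedral set $Y$ if, for $x\in B\cap\Omega$ and $\lambda\in\sigma\cap\Lambda$, we have $x+j\lambda\in Y$ for all large integers $j$. The rank $\rk Y$ is the largest rank of a germ in $Y$, with $\rk\emptyset=-1$.
\end{definition}

For a half-space this condition is independent of $x$ and $\lambda$, and it holds for exactly one of the two sides of each hyperplane. So it is independent of $x$ and $\lambda$ for every $Y$, and if $Y$ is cut into finitely many polyhedral pieces, each germ of $Y$ lies in exactly one piece. In a formal disjoint union, germs of different summands are regarded as different.

Two distinct germs of $\Omega$ lie on opposite sides of some member of $\cH$. Hence finitely many distinct germs of $Y$ lie in pairwise disjoint polyhedral subsets of $Y$, and a germ is determined by the polyhedral sets containing it. An embedding $f:Z\to Y$ therefore induces a bijection from the germs of $Z$ to the germs of $f(Z)$. We say that something holds \emph{near $\gamma$} if it holds on a polyhedral set containing $\gamma$.

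We write $(\sigma',B')\prec(\sigma,B)$ if $\sigma'\subseteq\bar\sigma-\sigma$ and $B'\subseteq B$. A \emph{sector} of $\gamma=(\sigma,B)$ is a non-empty set $\Omega\cap Q$, where $Q\subseteq B$ is a finite intersection of half-spaces with recession cone $\bar\sigma$. Part i) of the next lemma corresponds to the decomposition into irreducibles in \cite{BFS}.

\begin{lemma}\label{sectors}
\begin{enumerate}[i)]
\item Every polyhedral set is a finite disjoint union of sectors.
\item A sector of $\gamma$ contains $\gamma$, and its other germs $\delta$ satisfy $\delta\prec\gamma$. Every $\delta\prec\gamma$ lies in some sector of $\gamma$.
\item If $P$ is a sector of a germ $\gamma=(\sigma,B)$ of $Y$ and $\lambda\in\sigma\cap\Lambda$, then $P+j\lambda\subseteq Y$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Cut $E$ along finitely many members of $\cH$, including those used to define the set and one from each parallel class. The recession cone of a resulting region $Q$ lies on one side of each of our linear hyperplanes and is an intersection of such closed sides. So it is the closure of a face $\sigma$. As $Q$ is bounded modulo $\spn\sigma$, it meets only finitely many $\sigma$-columns. These cut $\Omega\cap Q$ into sectors.

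ii) The germ $\gamma$ lies in $\Omega\cap Q$, as one sees by choosing $x\in\Omega\cap Q$ in the definition. If $(\sigma',B')$ lies in $\Omega\cap Q$, then $\sigma'\subseteq\bar\sigma$ and $B'$ meets $B$, whence $B'\subseteq B$. Conversely, let $(\sigma',B')\prec\gamma$ and $x\in B'\cap\Omega$. In each parallel class not invariant under $\spn\sigma$, choose a half-space containing $x$ and $\gamma$. Intersecting these with $B\cap\Omega$ gives a sector of $\gamma$ which contains $(\sigma',B')$.

iii) We may assume that $Y$ is given by one half-space $\{\ell>c\}$, with $\ell$ linear. If $\ell$ vanishes on $\sigma$, the half-space contains $B$. Otherwise $\ell$ is positive on $\sigma$. It is then bounded below on $P$, and $\ell(\lambda)>0$.
\end{proof}

\subsection{Types and leading germs}
The \emph{type} of a germ is its $\Gamma$-orbit. There are finitely many types, since $\Omega$ has finitely many $\Lambda$-orbits. They are partially ordered by putting $\theta<\theta'$ if $\delta\prec\gamma$ for some $\delta\in\theta$ and $\gamma\in\theta'$. Let $n_\theta(Y)\in\{0,1,\dots,\infty\}$ be the number of germs of type $\theta$ in $Y$. These numbers are additive in $Y$ and invariant under bijective embeddings.

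\begin{lemma}\label{counts}
$n_\theta(Y)=\infty$ if and only if some type $\theta'>\theta$ occurs in $Y$.
\end{lemma}

\begin{proof}
If no such type occurs, each sector in a decomposition of $Y$ contains at most one germ of type $\theta$. Otherwise choose $\delta\prec\gamma=(\sigma,B)$ with $\delta\in\theta$ and $\gamma$ in $Y$, and choose $\lambda\in\sigma\cap\Lambda$. By Lemma \ref{sectors}, $\delta+j\lambda$ lies in $Y$ for large $j$. Infinitely many of these germs are distinct, because $\lambda$ is not in the span of the face of $\delta$.
\end{proof}

The maximal types occurring in $Y$ are its \emph{leading types}, and the germs of $Y$ having these types are its \emph{leading germs}. They are finite in number. A \emph{ridge type} of $Y$ is maximal among the non-leading types occurring in $Y$.

\begin{lemma}\label{embed}
\begin{enumerate}[i)]
\item If $n_\theta(Z)\le n_\theta(Y)$ for all leading types $\theta$ of $Z$, then $Z$ embeds in $Y$.
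\item Suppose that $Y$ contains $\kappa$ disjoint embedded copies of $R$, and that $Y'\subseteq Y$ is the union of fewer than $\kappa$ embedded copies of polyhedral subsets of $R$. Then $R$ embeds in $Y-Y'$.
\item Let $e,e':Z\to Y$ be embeddings which agree outside a polyhedral set $Z_0$. If $Z_0$ embeds in $Y-(e(Z)\cup e'(Z))$, then $e'=ge$ for some $g\in G_k(Y)$, where $k=\rk Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By Lemma \ref{counts} the inequality holds for all types. Cut $Z$ into sectors $P_i$ of germs $\gamma_i$. Choose distinct germs $\gamma_i'$ of $Y$ with the types of the $\gamma_i$, and disjoint polyhedral subsets $Y_i\subseteq Y$ containing them. An element of $\Gamma$ carries $P_i$ to a sector of $\gamma_i'$, and Lemma \ref{sectors}\,iii) moves this sector into $Y_i$.

ii) For a leading type $\theta$ of $R$ the number $n_\theta(R)$ is finite, so $n_\theta(Y-Y')\ge n_\theta(R)$. Apply i).

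iii) Let $e''$ be the given embedding of $Z_0$. First exchange $e(z)$ with $e''(z)$ for all $z\in Z_0$, and then exchange $e''(z)$ with $e'(z)$.
\end{proof}

\section{Translations at infinity}\label{secchar}

From now on $S$ is an infinite polyhedral set and $G=G(S)$. Since $S$ has a germ of positive rank, it has at least one ridge type.

\subsection{The characters}
The group $G$ permutes the leading germs of $S$. An element fixing a leading germ $\gamma=(\sigma,B)$ agrees near $\gamma$ with an element of the stabilizer $\Gamma_\gamma$. This gives a homomorphism to the quotient of $\Gamma_\gamma$ by the elements that are the identity near $\gamma$. The subgroup $\Lambda\cap\Gamma_\gamma=\Lambda_\sigma$ has finite index in $\Gamma_\gamma$. Consequently the elements $g\in G$ which fix each leading germ $\gamma$, and act near it by a translation $\lambda_\gamma(g)\in\Lambda_\sigma$, form a subgroup $G^0=G^0(S)$ of finite index.

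Let $D$ be the set of \emph{directions} $d=(\gamma,\rho)$, where $\gamma=(\sigma,B)$ is a leading germ and $\rho$ is a facet of $\sigma$. For each $d$ choose an affine function $\alpha_d$ with $\{\alpha_d=0\}\in\cH$ whose linear part $\ell_d$ vanishes on $\rho$ and is positive on $\sigma$. Scale it so that $\ell_d(\Lambda_\sigma)=\Z$. Then $\{\alpha_d=j\}\in\cH$ for all $j\in\Z$. We put
\[\chi_d(g)=\ell_d(\lambda_\gamma(g)),\qquad \chi=(\chi_d)_{d\in D}:G^0\to\Z^D,\qquad K=K(S)=\ker\chi .\]
The $\ell_d$ belonging to $\gamma$ cut out the pointed cone $\bar\sigma$ in $\spn\sigma$. So $K$ consists of the elements which are the identity near every leading germ.

A \emph{relation} of a subgroup $H\le G^0$ is a vector $v\in\R^D$ orthogonal to $\chi(H)$. It is \emph{positive} if $v\ne0$ and all $v_d\ge0$. Thus $\mu(H)$ is the least size of the support of a positive relation.

\begin{lemma}\label{mult}
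Let $v$ be a relation of $G^0$. For a leading germ $\gamma=(\sigma,B)$ let $\omega_\gamma$ be the restriction of $\sum_{d=(\gamma,\rho)}v_d\ell_d$ to $\spn\sigma$.
\begin{enumerate}[i)]
\item If $\varphi\in\Gamma$, with linear part $\varphi_0$, carries $\gamma$ to a different leading germ $\gamma'$, then $\omega_\gamma=\omega_{\gamma'}\circ\varphi_0$.
\item If $v$ is positive and each leading type occurs at least $\kappa$ times in $S$, then the support of $v$ has at least $\kappa$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $\lambda\in\Lambda_\sigma$. By Lemma \ref{sectors}\,iii) there is a sector $P\subseteq S$ of $\gamma$ such that $\varphi(P)$ and $\varphi(P+\lambda)$ lie in $S-P$. Let $s_1$ be the involution exchanging each $x\in P$ with $\varphi(x)$, and $s_2$ the one exchanging each $x\in P$ with $\varphi(x+\lambda)$. Then $s_1s_2$ is translation by $\lambda$ near $\gamma$, translation by $-\varphi_0\lambda$ near $\gamma'$, and the identity near the other leading germs. Hence $\omega_\gamma(\lambda)-\omega_{\gamma'}(\varphi_0\lambda)=0$.

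ii) The forms $\ell_d$ belonging to $\gamma$ are positive on $\sigma$. So $\omega_\gamma\ne0$ if and only if the support of $v$ contains a direction at $\gamma$. By i), this depends only on the type of $\gamma$.
\end{proof}

\subsection{Moving the facets}
We order $\R^D$ coordinatewise. We write $e_d$ for the standard basis vectors, $e_I=\sum_{d\in I}e_d$, and $\one=e_D$. For $a\in\Z^D$ and a leading germ $\gamma=(\sigma,B)$ put
\[P_\gamma(a)=\{x\in B\cap\Omega\mid \alpha_d(x)>a_d\text{ for all }d=(\gamma,\rho)\},\qquad S_a=\bigsqcup_\gamma P_\gamma(a).\]
The union is a formal disjoint union. Each $P_\gamma(a)$ is a sector of $\gamma$, and $S_b\subseteq S_a$ if $a\le b$. By Lemma \ref{sectors}\,iii), a polyhedral set containing $\gamma$ contains $P_\gamma(b)$ for all sufficiently large $b$. So for large $b$ the inclusions of the sectors combine to an embedding $\iota:S_b\to S$.

Let $d=(\gamma,\rho)$ with $\gamma=(\sigma,B)$, and let $j\in\Z$. Consider the germs $(\rho,B')$ with $B'\subseteq B\cap\{j<\alpha_d<j+1\}$. We call them the germs of the \emph{$j$-th layer} of $d$. There are finitely many, since this region is bounded modulo $\spn\rho$. The group $\Lambda_\sigma$ permutes the layers of $d$ transitively and $B$ meets $\Omega$, so each layer contains a germ. The forms $\ell_{d'}$ of the other facets of $\sigma$ are positive on $\rho$. Therefore
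\begin{equation}\label{layer}
\text{a germ of the $j$-th layer of $d$ lies in $S_a$ if and only if $a_d\le j$.}
\end{equation}

For a ridge type $\theta$ let $w_{\theta,d}$ be the number of germs of type $\theta$ in a layer of $d$, and put $w_\theta=(w_{\theta,d})_{d\in D}$. Suppose that $\delta\prec\gamma$, where $\gamma$ is leading and $\delta$ has ridge type. Then $\rk\delta=\rk\gamma-1$, for otherwise an intermediate face would give a germ $\delta'$ with $\delta\prec\delta'\prec\gamma$. So $\delta$ belongs to a layer. It follows that $w_\theta\ne0$, and by \eqref{layer} that
\begin{equation}\label{slab}
n_\theta(S_a-S_b)=\langle w_\theta,b-a\rangle\qquad\text{for }a\le b.
\end{equation}

\section{A complex of embeddings}

Posets are identified with their order complexes. We use freely that two order preserving maps $p,q$ with $p\le q$ are homotopic. The term $(-1)$-connected means non-empty.

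\subsection{Embeddings and their heights}
Let $M_a$ be the set of embeddings $f:S_a\to S$ which agree with $\iota$ on $S_b$ for some large $b$. For $f\in M_a$ put $Y_f=S-f(S_a)$. This set contains no leading germ of $S$.

For $g\in G^0$ the translations $\lambda_\gamma(g)$ combine to a bijection $t_g:S_a\to S_{a+\chi(g)}$. The rule
\[g\cdot f=g\circ f\circ t_g^{-1}\in M_{a+\chi(g)}\]
defines an action of $G^0$ on $\bigsqcup_aM_a$ which is compatible with restriction, and $Y_{g\cdot f}=g(Y_f)$.

\begin{lemma}\label{heights}
For each ridge type $\theta$ there is an affine function $y_\theta$ on $\R^D$, with linear part $\langle w_\theta,\cdot\rangle$, such that $n_\theta(Y_f)=y_\theta(a)$ for all $f\in M_a$. The vector $w_\theta$ is a positive relation of $G^0$. In particular $\mu(H)\le|D|$ for all $H\le G^0$.
\end{lemma}

\begin{proof}
For large $b$ the set $S-\iota(S_b)$ is the disjoint union of $Y_f$ and $f(S_a-S_b)$. It contains no leading type of $S$, so it has finitely many germs of type $\theta$. By \eqref{slab},
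\[n_\theta(Y_f)=n_\theta(S-\iota(S_b))+\langle w_\theta,a-b\rangle,\]
and the right side does not depend on the large vector $b$. Since $Y_{g\cdot f}=g(Y_f)$, we get $\langle w_\theta,\chi(g)\rangle=0$.
\end{proof}

Put $\kappa=2^{|D|+1}$. We call $a$ \emph{deep} if $y_\theta(a)\ge\kappa\langle w_\theta,\one\rangle$ for all ridge types $\theta$. All sufficiently large $a$ are deep, and if $a$ is deep then so is every $b\ge a$.

\begin{lemma}\label{deep}
Let $a$ be deep and $f\in M_a$.
\begin{enumerate}[i)]
\item The leading types of $Y_f$ are the ridge types of $S$, and each occurs at least $\kappa$ times. In particular $\rk Y_f<\rk S$.
\item $Y_f$ contains $\kappa$ disjoint embedded copies of $S_{a-\one}-S_a$.
\item $K$ acts transitively on $M_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) is immediate from Lemma \ref{heights}. The types occurring in $S_{a-\one}-S_a$ are non-leading types of $S$. By i) and Lemma \ref{counts}, those which are not ridge types occur infinitely often in $Y_f$. So ii) follows from \eqref{slab} and Lemma \ref{embed}\,i).

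For iii), let $f,f'\in M_a$ agree on $S_b$, where $b\ge a$. We use induction on $\langle\one,b-a\rangle$. If $b\ne a$, choose $d$ with $a_d<b_d$. The restrictions of $f$ and $f'$ to $S_{a+e_d}$ are in the same $K$-orbit by induction, so we may assume that they are the same map $f_1$. Then $f$ and $f'$ restrict to two embeddings of $S_a-S_{a+e_d}$ in $Y_{f_1}$. By ii), applied to $f_1$, and Lemma \ref{embed}\,ii) and iii), these differ by an element of $G(Y_{f_1})$. Extended by the identity, it lies in $K$.
\end{proof}

\subsection{The poset of cells}
A \emph{cell} is a triple $c=(f,a,b)$ with $a,b\in\Z^D$, $a\le b\le a+\one$ and $f\in M_a$. It \emph{lies over} the cube $[a,b]\subset\R^D$, and its dimension is that of the cube. The cells form a poset $\cX$, where
\[(f,a,b)\le(f',a',b')\quad\text{if}\quad [a,b]\subseteq[a',b']\ \text{ and }\ f=f'|_{S_a}.\]
The \emph{faces} of $c$, that is, the cells below $c$, correspond bijectively to the faces of its cube.

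The group $G^0$ acts on $\cX$, covering the action on $\R^D$ by the translations $\chi(g)$. An element fixes $(f,a,b)$ if and only if it lies in $K$ and is the identity on $f(S_a)$. So the stabilizer of this cell is $G(Y_f)\le K$, and it fixes all faces of the cell.

\begin{lemma}\label{contractible}
$\cX$ is contractible.
\end{lemma}

\begin{proof}
Fix $d\in D$ and $j\in\Z$, and consider the cells $c=(f,a,b)$ with $a_d\ge j-1$. Let $p(c)$ arise from $c$ by replacing $b_d$ with $\max(b_d,j)$. Let $q(c)$ arise from $p(c)$ by replacing $a_d$ with $\max(a_d,j)$ and restricting $f$. Both maps preserve the order, and $c\le p(c)\ge q(c)$.

Given finitely many cells $(f,a,b)$, choose $u\in\Z^D$ such that each satisfies $b\le u$ and $f|_{S_u}=\iota$. A finite succession of the homotopies above, with $j\le u_d$, carries all of them to $(\iota,u,u)$. So every finite subcomplex is null-homotopic in $\cX$.
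\end{proof}

\subsection{The complex of extensions}\label{secext}
Let $V\subseteq D$ be non-empty and $f\in M_a$. The set $R=S_{a-e_V}-S_a$ is the disjoint union of the sets $R_J$, $\emptyset\ne J\subseteq V$, where $R_J$ consists of the points at which exactly the inequalities $\alpha_d>a_d$ with $d\in J$ fail. Some $R_J$ may be empty. For $I\subseteq V$ put $R(I)=\bigcup_{J\subseteq I}R_J$. Then $S_{a-e_I}=S_a\sqcup R(I)$, so the extensions of $f$ to elements of $M_{a-e_I}$ correspond to the embeddings $R(I)\to Y_f$.

For a polyhedral set $Y$, let $\Sigma(Y)$ be the poset of pairs $(I,e)$, where $\emptyset\ne I\subseteq V$ and $e:R(I)\to Y$ is an embedding, ordered by restriction. The elements below $(I,e)$ correspond to the non-empty subsets of $I$. So $\Sigma(Y)$ is the face poset of a regular cell complex in which $(I,e)$ is a simplex of dimension $|I|-1$. Different simplices can have the same vertices.

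For use in Section \ref{secquot}, let $\Sigma_k(Y)$, $k\ge-1$, be the complex obtained by identifying $(I,e)$ with $(I,e')$ whenever $e$ and $e'$ agree outside a polyhedral set of rank at most $k$. Thus $\Sigma_{-1}(Y)=\Sigma(Y)$. For $Y'\subseteq Y$ we regard $\Sigma_k(Y')$ as the subcomplex of those simplices which have a representative with image in $Y'$.

\begin{lemma}\label{cone}
Let $Y'\subseteq Y$ be polyhedral and $e_0:R\to Y-Y'$ an embedding. For $0\le i\le|V|-2$, every map of an $i$-sphere to $\Sigma_k(Y')$ is null-homotopic in $\Sigma_k(Y'\cup e_0(R))$.
\end{lemma}

\begin{proof}
Let $s=(I,e)$ be a simplex of dimension at most $|V|-2$ with $e(R(I))\subseteq Y'$. For subsets $I_1\subseteq I$ and $I_2\subseteq V-I_1$, not both empty, define an embedding of $R(I_1\cup I_2)$ by using $e$ on $R(I_1)$ and $e_0$ on the rest. The resulting simplices form a subcomplex $T(s)$ of $\Sigma_k(Y'\cup e_0(R))$ which depends only on the class of $s$. It contains $s$, it contains $T(s')$ for every face $s'$ of $s$, and it contains all the vertices $z_d=(\{d\},e_0|_{R_{\{d\}}})$.

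Since $I\ne V$, we can choose $d\in V-I$. Adjoining $d$ to $I_2$ amounts to using $e_0$ on all $R_J$ with $d\in J$. It is an order preserving self-map of $T(s)$ which lies above both the identity and the constant map with value $z_d$. So $T(s)$ is contractible.

The inclusion of the $(|V|-2)$-skeleton of $\Sigma_k(Y')$ and a constant map to one of the $z_d$ both send each simplex $s$ into $T(s)$. Two maps with a common contractible carrier are homotopic \cite[Lemma 10.1]{Bj}. The claim follows by cellular approximation.
\end{proof}

\begin{proposition}\label{links}
If $Y$ contains $2^{|V|+1}$ disjoint embedded copies of $R$, then $\Sigma_k(Y)$ is $(|V|-2)$-connected.
\end{proposition}

\begin{proof}
Choose an embedding $e_\emptyset:R\to Y$ and a vertex $z$ of $\Sigma_k(e_\emptyset(R))$. It suffices to extend the inclusion of the $(|V|-2)$-skeleton to the cone on that skeleton. We send the cone point to $z$.

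For each simplex $s$ of the skeleton fix a representative, with image $Z_s\subseteq Y$. By induction on $\dim s$ we choose an embedding $e_s:R\to Y$, and a map of the cone on $s$ into $\Sigma_k(Y_s\cup e_s(R))$, where
\[Y_s=e_\emptyset(R)\ \cup\ Z_s\ \cup\ \bigcup_{s'<s}\big(Z_{s'}\cup e_{s'}(R)\big).\]
The simplex $s$ has at most $|V|-1$ vertices, so $Y_s$ is a union of at most $2^{|V|}$ embedded copies of subsets of $R$. By Lemma \ref{embed}\,ii) there is an embedding $e_s:R\to Y-Y_s$. The boundary of the cone on $s$ is a sphere of dimension $\dim s$, and it has already been mapped into $\Sigma_k(Y_s)$. Lemma \ref{cone} provides the required extension.
\end{proof}

\section{The finiteness length}\label{secmorse}

Fix $H$ with $K\le H\le G^0$ and put $m=\mu(H)-1$. Let $U\subseteq\R^D$ be the span of $\chi(H)$, so that $U^\perp$ is the space of relations of $H$.

\subsection{The filtration}
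Choose $o\in\Z^D$ so large that $o-\one$ is deep and $\iota\in M_o$. Let $\psi(x)$ be the square of the distance from $x\in\R^D$ to $o+U$. This is a convex function. Its gradient at $x=o+u+\xi$, where $u\in U$ and $\xi\in U^\perp$, is $2\xi$. As $w_\theta$ is a positive relation, $y_\theta$ is monotone and invariant under $U$. Hence
\begin{equation}\label{isdeep}
\text{if $[a,b]$ contains a point $o+u+\xi$ with $u\in U$ and $\xi\ge0$, then $a$ is deep.}
\end{equation}

For a cell $c$ let $\psi(c)$ be the minimum of $\psi$ on its cube. Note that $c\le c'$ implies $\psi(c')\le\psi(c)$. We consider the $H$-invariant subposets
\[\cX_0=\{c\mid\psi(c)=0\},\qquad \cX_{<t}=\{c\mid\psi(c)<t\}\quad(t>0).\]
The group $\chi(H)$ is a lattice in $U$. So for each $t$ the cubes on which the minimum of $\psi$ is at most $t$ form finitely many $\chi(H)$-orbits. In particular, only finitely many values $\psi(c)$ lie below any given bound.

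\begin{lemma}\label{morse}
Let $c=(f,a,b)$ be a cell with $t=\psi(c)>0$, and put
\[L^-=\{c'<c\mid\psi(c')=t\},\qquad L^+=\{c'>c\mid\psi(c')<t\}.\]
Then the join $L^-*L^+$ is $(m-1)$-connected.
\end{lemma}

\begin{proof}
It suffices to show that one of the two factors is $(m-1)$-connected. Let $C$ be the convex set on which $\psi|_{[a,b]}$ attains its minimum. Then $L^-$ is the poset of proper faces of the cube which meet $C$. If $C$ misses the relative interior of the cube, it lies in a proper face $F_0$. In this case $F\supseteq F\cap F_0\subseteq F_0$ contracts $L^-$.

So assume that $C$ contains a relative interior point $q=o+u+\xi$, with $u\in U$ and $0\ne\xi\in U^\perp$. Then $\xi_d=0$ whenever $a_d<b_d$. Put
\[V_+=\{d\mid\xi_d>0\},\qquad V_-=\{d\mid\xi_d<0\}.\]
The cells $c'\ge c$ have the form $(f',a-e_I,b+e_{I'})$, where $I$ and $I'$ are disjoint subsets of $\{d\mid a_d=b_d\}$ and $f'$ extends $f$. By convexity, $\psi(c')<t$ if and only if the cube of $c'$ contains a point $x$ with $\langle\xi,x-q\rangle<0$. This happens if and only if $I$ meets $V_+$ or $I'$ meets $V_-$. Replace $I$ by $I\cap V_+$ and $I'$ by $I'\cap V_-$, and restrict $f'$. This retracts $L^+$ onto the homotopy equivalent subposet $L$ defined by $I\subseteq V_+$ and $I'\subseteq V_-$.

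If $V_-\ne\emptyset$, then $L$ is contracted by
\[(f',a-e_I,b+e_{I'})\ \le\ (f',a-e_I,b+e_{V_-})\ \ge\ (f,a,b+e_{V_-}).\]
If $V_-=\emptyset$, then $\xi$ is a positive relation of $H$, so $|V_+|\ge m+1$. Now $L$ is the complex $\Sigma(Y_f)$ of Section \ref{secext} for $V=V_+$. By \eqref{isdeep} the vector $a$ is deep. Lemma \ref{deep}\,ii) and Proposition \ref{links} show that $L$ is $(m-1)$-connected.
\end{proof}

\begin{proposition}\label{connected}
$\cX_0$ is $(m-1)$-connected, and $\tilde H_m(\cX_0)\to\tilde H_m(\cX_{<t})$ is surjective for all $t>0$.
\end{proposition}

\begin{proof}
The poset $\cX_0$ contains $(\iota,o,o)$. Adjoin the remaining cells in order of increasing $\psi$, and for equal values of $\psi$ in order of increasing dimension. Cells adjoined at the same stage are incomparable. The link of such a cell in the part already built is the join in Lemma \ref{morse}. So each stage cones off $(m-1)$-connected subcomplexes, and the pairs $(\cX,\cX_0)$ and $(\cX_{<t},\cX_0)$ are $m$-connected. Both claims follow, the first by Lemma \ref{contractible}.
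\end{proof}

\subsection{Essential spheres}

\begin{proposition}\label{spheres}
There are arbitrarily large $t$ for which the $m$-sphere is a retract of $\cX_{<t}$.
\end{proposition}

\begin{proof}
Let $v$ be a positive relation of $H$ whose support $V$ has $m+1$ elements. The positive relations supported in $V$, together with $0$, form a rational polyhedral cone. So we may take $v$ integral. For an integer $j\ge1$ put $p=o+jv$ and $t=\psi(p)=j^2|v|^2$.

Let $f=\iota\in M_p$, and let $R=S_{p-e_V}-S_p=\bigsqcup R_J$ as in Section \ref{secext}. By Lemma \ref{deep}\,ii) there are embeddings $e^+,e^-:R\to Y_f$ with disjoint images. Let $\mathcal O$ be the poset of pairs $(I,\varepsilon)$, with $\emptyset\ne I\subseteq V$ and $\varepsilon:I\to\{+,-\}$, ordered by restriction. It is the face poset of the boundary of a cross-polytope, an $m$-sphere.

Order $V$ linearly. Given $(I,\varepsilon)$, extend $f$ to $f_{I,\varepsilon}\in M_{p-e_I}$ by using $e^{\varepsilon(\min J)}$ on $R_J$ for each $J\subseteq I$. The gradient of $\psi$ at $p$ is $2jv$, so the cell $(f_{I,\varepsilon},p-e_I,p)$ belongs to $\cX_{<t}$. This defines an order preserving map $\mathcal O\to\cX_{<t}$.

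To construct a left inverse, choose for each $d\in V$ a germ $\delta_d$ in the $(p_d-1)$-th layer of $d$. It lies in $R_{\{d\}}$. Let $c=(f',a,b)\in\cX_{<t}$. By convexity $[a,b]$ contains a point $x$ with $\langle v,x-p\rangle<0$. Hence
\[I(c)=\{d\in V\mid a_d<p_d\}\]
is non-empty. For $d\in I(c)$ the germ $\delta_d$ lies in $S_a$, by \eqref{layer}. Put $\varepsilon_c(d)=+$ if $f'(\delta_d)=e^+(\delta_d)$, and $\varepsilon_c(d)=-$ otherwise. The map $c\mapsto(I(c),\varepsilon_c)$ preserves the order. It is a left inverse because $e^+(\delta_d)\ne e^-(\delta_d)$.
\end{proof}

\subsection{The conclusion}
We use the following form of Brown's criterion.

\begin{lemma}\label{brown}
Let a group $H$ act on an $(m-1)$-connected poset $\mathcal Z$ with finitely many orbits of chains, and suppose that the stabilizers of all non-empty chains are of type $F_{m+1}$. Then $H$ is of type $F_m$. If $H$ is of type $FP_{m+1}$, then $\tilde H_m(\mathcal Z)$ is a finitely generated $\Z H$-module.
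\end{lemma}

\begin{proof}
The first assertion is \cite[Propositions 1.1 and 3.1]{Br}. For the second, the chain modules $C_i$ of $\mathcal Z$ are of type $FP_{m+1}$. The modules of reduced cycles fit into exact sequences $0\to Z_i\to C_i\to Z_{i-1}\to0$ for $0\le i\le m$, where $Z_{-1}=\Z$. The kernel of an epimorphism from a module of type $FP_{r-1}$ to a module of type $FP_r$ is of type $FP_{r-1}$ \cite[Proposition 1.4]{Bi}. So $Z_i$ is of type $FP_{m-i}$, and $Z_m$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The number $\mu(H)$ is finite by Lemma \ref{heights}. We argue by induction on $\rk S$ and apply Lemma \ref{brown} to $\cX_0$.
\begin{itemize}
\item $\cX_0$ is $(m-1)$-connected by Proposition \ref{connected}.
\item Its cells lie over finitely many $\chi(H)$-orbits of cubes $[a,b]$, and each such $a$ is deep by \eqref{isdeep}. Since $K\le H$, Lemma \ref{deep}\,iii) shows that there are finitely many $H$-orbits of cells. Each cell has finitely many faces, so there are finitely many orbits of chains.
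\item The stabilizer of a chain is the stabilizer $G(Y_f)$ of its largest cell. If $Y_f$ is finite, as it is when $\rk S=1$, this group is finite. Otherwise the inductive hypothesis applies to $Y_f$. By Lemmas \ref{deep}\,i) and \ref{mult}\,ii) the group $G(Y_f)$ is then of type $F_{\kappa-1}$, and $\kappa-1\ge|D|\ge m+1$.
\end{itemize}
Hence $H$ is of type $F_m$.

Suppose that $H$ is of type $FP_{m+1}$. Then $\tilde H_m(\cX_0)$ is finitely generated over $\Z H$. As $\cX$ is contractible, the finitely many generators die in $\cX_{<t}$ for all large $t$. Since $\cX_{<t}$ is $H$-invariant, the map $\tilde H_m(\cX_0)\to\tilde H_m(\cX_{<t})$ is then zero. It is surjective by Proposition \ref{connected}, so $\tilde H_m(\cX_{<t})=0$ for all large $t$. This contradicts Proposition \ref{spheres}.
\end{proof}

\section{The quotients by the rank subgroups}\label{secquot}

We call $S$ \emph{pure} if all its leading germs have the same rank.

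\begin{theorem}\label{quotients}
Let $S$ be pure of rank $n$, let $0\le k\le n-2$, and put $m=\mu(G^0(S))-1$. Then $G(S)/G_k(S)$ is of type $F_m$ and not of type $FP_{m+1}$.
\end{theorem}

\begin{proof}
We use induction on $n$. Take $H=G^0$ in Section \ref{secmorse} and write $G_k=G_k(S)$. This group lies in $K$, so it preserves the cube under each cell. Its orbits form a poset $\bar\cX=G_k\backslash\cX$, on which $G^0/G_k$ acts and to which $\psi$ descends. The faces of the orbit of $c=(f,a,b)$ still correspond to the faces of $[a,b]$. The elements above it are the orbits of the cells above $c$ under the stabilizer $G_k\cap G(Y_f)=G_k(Y_f)$. We verify the four ingredients of the proof of Theorem \ref{C} for $\bar\cX$.

\emph{Contractibility.} The maps $p$ and $q$ in the proof of Lemma \ref{contractible} commute with $G_k$. So the same proof shows that $\bar\cX$ is contractible.

\emph{Links.} The retraction and the contractions in Lemma \ref{morse} are $G_k(Y_f)$-equivariant. Only the last case of that lemma changes: there $a$ is deep, and $L$ is replaced by $G_k(Y_f)\backslash\Sigma(Y_f)$. Two simplices $(I,e)$ and $(I,e')$ in the same orbit agree outside a set of rank at most $k$. The converse holds by Lemma \ref{deep}\,ii) and Lemma \ref{embed}\,ii) and iii). So this quotient is $\Sigma_k(Y_f)$, and Proposition \ref{links} applies. Hence Proposition \ref{connected} holds for $\bar\cX$.

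\emph{Spheres.} The germs $\delta_d$ in Proposition \ref{spheres} have rank $n-1>k$, and $G_k$ fixes all germs of this rank. So the left inverse constructed there factors through $\bar\cX_{<t}$, and the $m$-sphere is a retract of $\bar\cX_{<t}$.

\emph{Stabilizers.} There are finitely many orbits of chains in $\bar\cX_0$, and their stabilizers are the groups $G(Y_f)G_k/G_k\cong G(Y_f)/G_k(Y_f)$ with $f\in M_a$ and $a$ deep. The ridge types of $S$ have rank $n-1$, so $Y_f$ is pure of rank $n-1$ by Lemma \ref{deep}\,i). If $k=n-2$, then $G_k(Y_f)=K(Y_f)$. The stabilizer is then virtually a finitely generated abelian group, so it is of type $F_\infty$. If $k<n-2$, it is of type $F_{\kappa-1}$ by the inductive hypothesis and Lemma \ref{mult}\,ii).

The proof of Theorem \ref{C} now applies to the action of $G^0/G_k$ on $\bar\cX_0\subseteq\bar\cX$.
\end{proof}

\section{Applications}

\subsection{Orthohedral sets}
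Let $\Omega=\Z^N$ and $\cH$ be as in Section \ref{groups}\,a), and let $\Z^N\le\Gamma\le\Isom(\Z^N)$. The sectors are the orthants, and two orthants whose germs have the same type are $\Gamma$-translates of each other. Each layer of a direction $d$ contains exactly one germ; let $\theta(d)$ be its type. For a ridge type $\theta$ the vector $w_\theta$ is the indicator function of
\[D_\theta=\{d\in D\mid\theta(d)=\theta\}.\]

\begin{proposition}\label{cubical}
For every infinite orthohedral set $S$, the relations of $G^0(S)$ are the linear combinations of the $w_\theta$. Consequently $\mu(G^0(S))=\min_\theta|D_\theta|$, where $\theta$ runs through the ridge types of $S$.
\end{proposition}

\begin{proof}
The $w_\theta$ are relations by Lemma \ref{heights}, and their supports are disjoint. It suffices to show that $\chi(G^0)$ contains $e_d-e_{d'}$ whenever $d,d'\in D_\theta$, and contains $e_d$ whenever $\theta(d)$ is not a ridge type.

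Choose a deep $a$ with $\iota\in M_a$, identify $S_a$ with its image, and put $Y=S-S_a$. The set $F_d=S_a-S_{a+e_d}$ is an orthant of type $\theta(d)$, and
\[S=Y\sqcup F_d\sqcup S_{a+e_d}.\]
For any $b$ and $b'$, the orthants $P_\gamma(b)$ and $P_\gamma(b')$ are translates of each other.

Let $d,d'\in D_\theta$. Take the identity on $Y$, an element of $\Gamma$ from $F_{d'}$ onto $F_d$, and the translations from $S_{a+e_{d'}}$ onto $S_{a+e_d}$. Together they form an element $g\in G^0$ with $\chi(g)=e_d-e_{d'}$.

Suppose that $\theta(d)$ is not a ridge type. Then it lies below a ridge type, and that type occurs in $Y$. So $Y$ contains an orthant $O$ with a corank-one face which is a $\Gamma$-translate of $F_d$. Map that face onto $F_d$, shift the rest of $O$ by one unit onto $O$, and fix $Y-O$. This is a bijective embedding $Y\to Y\sqcup F_d$. Together with the translations $S_a\to S_{a+e_d}$ it gives $g\in G^0$ with $\chi(g)=e_d$.
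\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\Gamma=\Isom(\Z^N)$, the type of a germ is determined by its rank, and the types are ordered by rank. So $S$ is pure and has $h$ leading germs, each with $n$ facets. The only ridge type consists of the germs of rank $n-1$, and $|D_\theta|=|D|=nh$. Apply Proposition \ref{cubical} with Theorems \ref{C} and \ref{quotients}. The set $\Z^n$ has rank $n$ and height $2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\Gamma=\Z^N$, the types correspond to the orthants based at $0$, ordered by inclusion, and the ridge types are the ridges $\tau$. Every germ of $S$ whose type lies above $\tau$ is leading, and contributes exactly one direction to $D_\tau$. So $|D_\tau|=m(\tau)$, and the formula follows from Proposition \ref{cubical} and Theorem \ref{C}.

In a stack of $c$ rank-$n$ skeletons of a rank-$r$ orthant, the ridges correspond to the faces of rank $n-1$. Each of these lies in $r-n+1$ faces of rank $n$, so $m(\tau)=c(r-n+1)$. For $S=\Z^n$ we have $m(\tau)=2$.
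\end{proof}

\subsection{Tessellations of the whole space}
Let $S=\Omega$. The leading germs correspond to the faces of dimension $N$, the \emph{chambers}, and the germs of ridge type are those of rank $N-1$. Thus $D$ is the set of pairs $(C,\rho)$ consisting of a chamber and one of its facets, and $\Gamma_0$ acts on $D$. Each face of dimension $N-1$ is a facet of exactly two chambers.

\begin{proof}[Proof of Theorem \ref{D}]
i) A translation $\lambda\in\Lambda$ of all of $\Omega$ lies in $G^0$, and $\chi_d(\lambda)=\ell_d(\lambda)$. So no $\chi_d$ vanishes, whence $\mu(G^0)\ge2$. Let $\theta$ be the type of a germ $(\rho,B)$ of rank $N-1$. The positive relation $w_\theta$ is supported on directions whose facet lies in $\Gamma_0\rho$, and there are at most $2|\Gamma_0|$ of these. Both claims follow from Theorem \ref{C}.

ii) The group $W$ acts simply transitively on the chambers. So the $\Gamma_0$-orbits in $D$ correspond to the $A$-orbits on the walls of one chamber, and the smallest has $s|W|$ elements. The two chambers with a common facet $\rho$ are exchanged by a reflection in $W$ which fixes $\rho$. Hence the directions with facet in $\Gamma_0\rho$ form a single orbit. By the argument for i), every orbit contains the support of a positive relation, so $\mu(G^0)\le s|W|$.

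Conversely, let $v$ be a positive relation and let $d=(C,\rho)$ lie in its support. The chambers are simplicial cones, so the forms $\ell_d$ belonging to one chamber are linearly independent. For $\varphi_0\in\Gamma_0$, the form $\ell_{\varphi_0d}\circ\varphi_0$ is a positive multiple of $\ell_d$. If $\varphi_0C\ne C$, Lemma \ref{mult}\,i) therefore shows that $\varphi_0d$ lies in the support of $v$. If $\varphi_0C=C$, choose $1\ne w\in W$ and apply this first to $w\varphi_0$ and then to $w^{-1}$. So the support of $v$ is $\Gamma_0$-invariant, and $\mu(G^0)\ge s|W|$. Theorem \ref{C} completes the proof.
\end{proof}

\begin{thebibliography}{BKW13}

\bibitem[BB97]{BB} M. Bestvina, N. Brady. \emph{Morse theory and finiteness properties of groups.} Invent. Math. 129 (1997), 445--470.

\bibitem[Bi81]{Bi} R. Bieri. \emph{Homological dimension of discrete groups.} Second edition, Queen Mary College Mathematics Notes, 1981.

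\bibitem[BFS26]{BFS} R. Bieri, A. Feingold, D. Studenmund. \emph{Piecewise isometry groups of Euclidean tessellations.} arXiv:2607.28893 (2026).

\bibitem[BG82]{BG} R. Bieri, J. R. J. Groves. \emph{Metabelian groups of type $(FP)_\infty$ are virtually of type $(FP)$.} Proc. London Math. Soc. 45 (1982), 365--384.

\bibitem[BS21]{BS} R. Bieri, H. Sach. \emph{Groups of piecewise isometric permutations of lattice points, or finitary rearrangements of tessellations.} arXiv:2110.05788 (2021).

\bibitem[Bj95]{Bj} A. Bj\"orner. \emph{Topological methods.} Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[Br87]{Br} K. S. Brown. \emph{Finiteness properties of groups.} J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem[Bu04]{Bu} K.-U. Bux. \emph{Finiteness properties of soluble arithmetic groups over global function fields.} Geom. Topol. 8 (2004), 611--644.

\bibitem[BKW13]{BKW} K.-U. Bux, R. K\"ohl, S. Witzel. \emph{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the rank theorem.} Ann. of Math. 177 (2013), 311--366.

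\bibitem[Ho78]{Ho} C. H. Houghton. \emph{The first cohomology of a group with permutation module coefficients.} Arch. Math. 31 (1978), 254--258.

\bibitem[Le12]{Le} S. R. Lee. \emph{Geometry of Houghton's groups.} arXiv:1212.0257 (2012).

\bibitem[Sa92]{Sa} H. Sach. \emph{$(FP)_n$-Eigenschaften der verallgemeinerten Houghton-Gruppen.} Diplomarbeit, Goethe-Universit\"at Frankfurt, 1992.

\bibitem[Za15]{Za1} M. C. B. Zaremsky. \emph{On the $\Sigma$-invariants of generalized Thompson groups and Houghton groups.} arXiv:1502.02620 (2015).

\bibitem[Za18]{Za2} M. C. B. Zaremsky. \emph{The BNSR-invariants of the Houghton groups, concluded.} arXiv:1808.00634 (2018).

\end{thebibliography}
\end{document}
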